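\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}

\renewcommand{\Pr}{\mathop{\bf Pr\/}}
\newcommand{\E}{\mathop{\bf E\/}}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\epsilon}
\newcommand{\zo}{\{0,1\}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\Ind}[1]{{\bf 1}\!\left[#1\right]}
\newcommand{\abs}[1]{\left\lvert #1 \right\rvert}
\newcommand{\len}[1]{\lVert #1 \rVert}
\newcommand{\bb}{\boldsymbol{b}}
\newcommand{\bh}{\boldsymbol{h}}
\newcommand{\br}{\boldsymbol{r}}
\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\bz}{\boldsymbol{z}}
\newcommand{\bJ}{\boldsymbol{J}}
\newcommand{\bN}{\boldsymbol{N}}
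\newcommand{\bR}{\boldsymbol{R}}
\newcommand{\bS}{\boldsymbol{S}}
\newcommand{\bU}{\boldsymbol{U}}
\newcommand{\bX}{\boldsymbol{X}}
\newcommand{\bY}{\boldsymbol{Y}}
\newcommand{\bZ}{\boldsymbol{Z}}

\begin{document}

\title{Fooling Functions of Halfspaces without a Regularity Lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gopalan, O'Donnell, Wu and Zuckerman~\cite{GOWZ10} proved that the Meka--Zuckerman generator $\eps$-fools monotone functions of $d$ halfspaces, under product distributions with bounded fourth moments, with seed length $O((d\log(d/\eps)+\log n)\log(d/\eps))$. We give a short proof of this theorem which uses no critical index, no Berry--Esseen theorem and no hypercontractivity. It applies to arbitrary functions of $d$ halfspaces and to every product distribution.

The idea is to normalize each linear form by its truncated variance in place of its variance. At that scale every linear form is anti-concentrated, regular or not, and the generator can be analyzed by one Taylor expansion per bucket.

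The same reduction proves the second main result of~\cite{GOWZ10} in a stronger form: $O(d^4/\eps^2)$-wise independence $\eps$-fools every function of $d$ halfspaces under every product distribution.
\end{abstract}

\section{Introduction}

A \emph{halfspace} is a function on $\R^n$ of the form $\Ind{w_1x_1+\dots+w_nx_n\ge\theta}$. A \emph{function of $d$ halfspaces} is obtained by feeding $d$ of them into some $g:\zo^d\to\zo$. Examples include polytopes, decision trees with linear queries, and threshold circuits with $d$ gates in the bottom layer. Pseudorandom generators allow one to estimate the acceptance probability of all such functions from one small set of points.

\begin{definition}
Let $\bX,\bY$ be random vectors with values in the same space. We say that $\bY$ \emph{$\eps$-fools} a function $f$ under $\bX$ if $\abs{\E[f(\bX)]-\E[f(\bY)]}\le\eps$. A generator with \emph{seed length} $r$ is a map defined on $\zo^r$. It $\eps$-fools $f$ if its output on a uniform seed does.
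\end{definition}

This paper gives a simpler analysis of a known generator for functions of halfspaces, in the case that $\bX=(\bx_1,\dots,\bx_n)$ has independent coordinates.

\subsection{Previous work}

For one halfspace on $\{-1,1\}^n$, Diakonikolas et al.~\cite{DGJSV10} showed that $\widetilde O(1/\eps^2)$-wise independence suffices. Meka and Zuckerman~\cite{MZ13} obtained seed length $O(\log n+\log^2(1/\eps))$. Their generator (the MZ generator) hashes the variables into buckets, fills each bucket with bounded independence, and draws the seeds of the buckets from a generator for branching programs.

Gopalan, O'Donnell, Wu and Zuckerman considered product distributions with $\E[\bx_j]=0$, $\E[\bx_j^2]=1$ and $\E[\bx_j^4]\le C$. Their main theorem~\cite[Theorem~1.2]{GOWZ10} says that the MZ generator, adapted to such a distribution, $\eps$-fools monotone functions of $d$ halfspaces with seed length
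\begin{equation}\label{eqn:gowz}
O\bigl((d\log(Cd/\eps)+\log n)\log(Cd/\eps)\bigr),
\end{equation}
and with seed length $O(d\log(Cd/\eps)+\log n)$ when $Cd/\eps\le\log^c n$ for a constant $c$.\footnote{We use the numbering of the arXiv version. There the last condition is misprinted as $Cd/\eps\ge\log^{-c}n$. The condition given here is the one used in its proof and quoted in~\cite{OST22}.}
The proof separates \emph{regular} linear forms, in which no term is too large, from the others. For regular forms it develops a multidimensional Berry--Esseen theorem and derandomizes it. For the others it extends Servedio's critical index~\cite{Ser07} to $d$ forms in hypercontractive variables. It then joins the two cases by isolating a set of head variables and conditioning on them.

We know of no other proof of this theorem. Related work reaches different ranges of parameters. Harsha, Klivans and Meka~\cite{HKM12} and O'Donnell, Servedio and Tan~\cite{OST22} fool intersections of regular and of general halfspaces, respectively, on $\{-1,1\}^n$ with seed length $\poly(\log d,1/\eps)\cdot\log n$. Qin et al.~\cite{QYZZ26} extend the latter result to thresholds of halfspaces. Both~\cite{OST22} and~\cite{QYZZ26} begin by dividing each form into a head and a regular tail. Gopalan, Kane and Meka~\cite{GKM18} use a different, iterated construction to get nearly optimal seed length for a single halfspace. For bounded independence, Klivans, Stavropoulos and Vasilyan~\cite{KSV26} give a simple construction of sandwiching polynomials for functions of halfspaces. It assumes anti-concentration in every direction, which excludes discrete distributions.

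\subsection{Our Results}

Throughout, $n\ge2$ and $0<\eps\le1/2$.

\subsubsection{The Meka--Zuckerman Generator}

\begin{theorem}\label{thm:main}
Under any product distribution on $\R^n$, the MZ generator $\eps$-fools every function of $d$ halfspaces with seed length $O(d\log^2(d/\eps)+\log n)$. If $1/\eps\le(d+\log n)^c$ for a constant $c$, then seed length $O(d\log(d/\eps)+\log n)$ suffices.
\end{theorem}

Since $C\ge1$, this contains both bounds of~\cite[Theorem~1.2]{GOWZ10}. It also contains their Corollary~1.4 on non-monotone functions. As in their work, the generator is explicit given quantiles of the marginals. The saving in the $\log n$ term comes only from using the branching program generator of~\cite{INW94}, as~\cite{MZ13} do. With Nisan's generator~\cite{Nis92}, our proof gives~\eqref{eqn:gowz} with $C$ deleted.

A decision tree of halfspaces with size $s$ and depth $d$ is the sum of the indicators of its accepting leaves, and each of these is a function of $d$ halfspaces. Using error $\eps/s$ therefore recovers~\cite[Theorem~1.3]{GOWZ10}.

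\begin{corollary}
Under any product distribution, the MZ generator $\eps$-fools size-$s$, depth-$d$ decision trees of halfspaces with seed length $O(d\log^2(ds/\eps)+\log n)$. If $s/\eps\le(d+\log n)^c$ for a constant $c$, then seed length $O(d\log(ds/\eps)+\log n)$ suffices.
\end{corollary}

\subsubsection{Bounded Independence}

Call $\bY$ a \emph{$k$-wise independent version} of $\bX$ if every set of at most $k$ coordinates has the same joint distribution in $\bY$ as in $\bX$.

\begin{theorem}\label{thm:kwise}
There is $k=O(d^4/\eps^2)$ such that, for any product distribution $\bX$ on $\R^n$, every $k$-wise independent version of $\bX$ $\eps$-fools every function of $d$ halfspaces. Hence $k=O(d^4s^2/\eps^2)$ suffices for size-$s$, depth-$d$ decision trees of halfspaces.
\end{theorem}

The bound in~\cite[Theorem~1.5]{GOWZ10} is $\widetilde O(d^4s^2/\eps^2)\cdot\poly(1/\alpha)$. It applies to discrete variables whose atoms have mass at least $\alpha$, and to certain continuous variables.

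\paragraph{Notation:}
Boldface denotes randomness. For $X\in\R^d$ we write $X[i]$ for its coordinates, $\len X$ for its Euclidean norm, and $\len X_1$ for its $\ell_1$ norm. Given $W_1,\dots,W_n\in\R^d$ and $X=(x_1,\dots,x_n)$, put $W\cdot X=\sum_jx_jW_j$. An \emph{orthant function} is a map $F:\R^d\to\zo$ that depends only on which coordinates of its argument are nonnegative. Thus the functions of $d$ halfspaces are the maps $F(W\cdot X-\Theta)$. We write $\gamma(x)=1/(1+x^2)$. Implied constants are absolute, except that they may depend on the exponent $c$ where it appears.

\paragraph{Organization:}
Section~\ref{sec:overview} outlines the proofs and credits their ingredients. Sections~\ref{sec:var} and~\ref{sec:smooth} reduce both theorems to fooling smooth functions. Section~\ref{sec:gen} describes the generator, Section~\ref{sec:analysis} analyzes it with independent buckets, and Section~\ref{sec:monotone} completes the proof of Theorem~\ref{thm:main}. Section~\ref{sec:kwise} proves Theorem~\ref{thm:kwise}. The only results we quote without proof are the building blocks of the generator: bounded independence spaces and generators for branching programs.

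\section{Overview of the main results}\label{sec:overview}

\subsection{The Meka--Zuckerman Generator}

Multiplying the weights and threshold of a halfspace by a positive number does not change it, so we are free to choose a scale. The customary choice fixes the variance. At that scale the linear form need not be anti-concentrated unless it is regular, and this is why a regularity lemma is needed. We instead fix the sum of the \emph{truncated variances} $\E[\min(1,w_j^2(\bx_j-\bx_j')^2)]$, where $\bx_j'$ is an independent copy of $\bx_j$. The analysis then has three steps.

\begin{enumerate}
\item Scale each of the $d$ forms so that this sum is $L=d^2/\eps^2$. By a classical inequality, the form then lies in any unit interval with probability $O(\eps/d)$. So the function of halfspaces can be replaced by a smooth upper bound with bounded derivatives.

\item Hash into $t=\poly(d/\eps)$ buckets. The total truncated variance is at most $dL$, so a typical bucket receives very little. The sum over a bucket consists of a small centered part and some rare jumps. Taylor's theorem handles the centered part, and two jumps seldom occur in one bucket. Both estimates need only $4$-wise independence.

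\item Round the partial sums over buckets to obtain narrow branching programs, so that the seeds of the buckets can be pseudorandom.
\end{enumerate}

Steps 1 and 2 replace Sections 3, 4, 5 and 7 of~\cite{GOWZ10}. All variables are treated alike, and each form is scaled without reference to the others. Also, since there are no moments to preserve, discretizing the distribution takes a few lines.

The tools have earlier sources. The inequality in Step~1 is Esseen's form~\cite{Ess68} of the Kolmogorov--Rogozin inequality~\cite{Rog61}. The smoothing is the FT-mollification of~\cite{KNW10,DKN10}. Splitting summands into a small part and a rare part, in combination with concentration functions, goes back to Kolmogorov's uniform limit theorems~\cite{Kol56}. The bucket-by-bucket hybrid argument appears in~\cite{MZ13,HKM12}. The closest use of it is in~\cite{OST22}, which also avoids Gaussians and relies on a Littlewood--Offord inequality, though only after a regularity lemma. Total variance plays a role similar to that of our truncated variance in the study of Fourier shapes in~\cite{GKM18}. Step~3 is the monotone trick of~\cite{MZ13,GOWZ10}, and we only observe that the outer function need not be monotone. Our contribution is the reduction in Theorem~\ref{thm:reduction} and the two estimates that use it, Lemmas~\ref{lem:bucket} and~\ref{lem:kwise}.

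\subsection{Bounded Independence}

Step~1 is unchanged. In Step~2 there is now a single bucket, so we expand to high order. Shrinking the centered part by a factor $\tau$ and keeping each jump with probability $\tau$ gives a function of one real variable. Its Taylor expansion yields sandwiching approximators in the sense of Bazzi~\cite{Baz09}. As in~\cite{GOWZ10}, these are sums of functions of few variables.

\section{Truncated Variance}\label{sec:var}

\begin{definition}
The \emph{truncated variance} of a random variable or vector $\bX$ is
\[
v(\bX)=\E\bigl[\min(1,\len{\bX-\bX'}^2)\bigr],
\]
where $\bX'$ is an independent copy of $\bX$.
\end{definition}

A vector with small truncated variance is a constant, plus a small centered part, plus a rare jump.

\begin{lemma}\label{lem:split}
Let $\bX$ be a random vector in $\R^d$ and let $0<\delta\le1$. We can write every $X\in\R^d$ as $X=M+U+B$, where $M$ is a constant and $U$, $B$ and a bit $b$ are functions of $X$, so that $B=0$ when $b=0$, $U=0$ when $b=1$, and $\len U\le2\delta$. Moreover, at $X=\bX$,
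\[
\E[\bU]=0,\qquad \E[\len{\bU}^2]\le v(\bX),\qquad \E[\bb]\le v(\bX)/\delta^2.
\]
\end{lemma}

\begin{proof}
By averaging over $\bX'$, there is a point $A$ with $\E[\min(1,\len{\bX-A}^2)]\le v(\bX)$. Let $b=\Ind{\len{X-A}>\delta}$. Markov's inequality gives the bound on $\E[\bb]$. Let $M=\E[\bX\mid\bb=0]$, or $M=A$ if this event has probability zero. Put $U=(1-b)(X-M)$ and $B=b(X-M)$. Then $\E[\bU]=0$, and $\len U\le2\delta$ because $\len{M-A}\le\delta$. Since the mean minimizes mean squared distance, $\E[\len\bU^2]\le\E[(1-\bb)\len{\bX-A}^2]\le v(\bX)$.
\end{proof}

In the other direction, a large total truncated variance forces anti-concentration. We include the standard Fourier proof.

\begin{lemma}[\cite{Ess68}]\label{lem:esseen}
Let $\bx_1,\dots,\bx_n$ be independent real random variables with sum $\bS$, and suppose $\sum_jv(\bx_j)=L>0$. Then $\Pr[\abs{\bS-\theta}\le1]=O(L^{-1/2})$ for every $\theta\in\R$.
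\end{lemma}

\begin{proof}
The function $\int_{-1}^1(1-\abs\xi)e^{\mathrm i\xi x}\,d\xi=(\sin(x/2)/(x/2))^2$ is nonnegative, and it exceeds $1/2$ on $[-1,1]$. Also $\abs{\E[e^{\mathrm i\xi\bx_j}]}^2=\E[\cos\xi(\bx_j-\bx_j')]$. Using $a\le e^{-(1-a^2)/2}$, we get
\[
\Pr[\abs{\bS-\theta}\le1]\le2\int_{-1}^1\prod_j\abs{\E[e^{\mathrm i\xi\bx_j}]}d\xi
\le2\int_{-1}^1\exp\Bigl(-\frac12\sum_j\E[1-\cos\xi(\bx_j-\bx_j')]\Bigr)d\xi.
\]
The measure $L^{-1}\min(1,x^2)\sum_j\Pr[\bx_j-\bx_j'\in dx]$ has total mass $1$. By Jensen's inequality, the last integral is at most the average, under this measure, of
\[
I(x)=\int_{-1}^1\exp\Bigl(-\frac{L(1-\cos\xi x)}{2\min(1,x^2)}\Bigr)d\xi.
\]
Recall that $1-\cos u\ge2u^2/\pi^2$ for $\abs u\le\pi$. If $0<\abs x\le1$, then $I(x)\le\int_\R e^{-L\xi^2/\pi^2}d\xi=O(L^{-1/2})$. If $\abs x>1$, substitute $u=\xi x$. The range of $u$ meets $O(\abs x)$ periods of the cosine, and each contributes $O(L^{-1/2}/\abs x)$. So again $I(x)=O(L^{-1/2})$.
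\end{proof}

\begin{corollary}\label{cor:scale}
Let $\bx_1,\dots,\bx_n$ be independent real random variables with sum $\bS$, and suppose $\Pr[\bS=\theta]=0$. For every $L>0$ there is $\lambda>0$ such that
\[
\sum_jv(\lambda\bx_j)\le L\qquad\text{and}\qquad\E[\gamma(\lambda(\bS-\theta))]=O(L^{-1/2}).
\]
\end{corollary}

\begin{proof}
The sum is continuous in $\lambda$ and tends to $0$ as $\lambda\to0$. If it equals $L$ for some $\lambda$, apply Lemma~\ref{lem:esseen} to each interval $[k,k+1]$ and use $\sum_{k\in\mathbb Z}\max_{[k,k+1]}\gamma<\infty$. Otherwise the sum is always below $L$. Then any large enough $\lambda$ works, since the expectation tends to $\Pr[\bS=\theta]=0$ as $\lambda\to\infty$.
\end{proof}

\section{Reduction to Smooth Tests}\label{sec:smooth}

Fix a product distribution $\bX=(\bx_1,\dots,\bx_n)$.

\begin{definition}
A function $\psi:\R^d\to\R$ is \emph{$a$-smooth} if it and all of its partial derivatives, of every order, are bounded by $a$ in absolute value. A \emph{smooth test of weight $V$} is a function $X\mapsto\psi(W\cdot X)$, where $\psi$ is $1$-smooth and $\sum_jv(\bx_jW_j)\le V$.
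\end{definition}

Translates of a $1$-smooth function are $1$-smooth, and its derivatives along a vector $Z$ satisfy
\begin{equation}\label{eqn:deriv}
\abs{\partial_Z^r\psi}\le\len Z_1^r\le d^{r/2}\len Z^r.
\end{equation}

\begin{theorem}\label{thm:reduction}
If a random vector $\bY$ $(\eps/d)$-fools every smooth test of weight $d^3/\eps^2$, then it $O(\eps)$-fools every function of $d$ halfspaces.
\end{theorem}

The proof needs a smooth upper bound for orthant functions.

\begin{lemma}\label{lem:mollify}
For every orthant function $F$ there is an $O(d)$-smooth $\psi$ such that, for all $X\in\R^d$,
\[
0\le\psi(X)-F(X)\le O(1)\sum_{i=1}^d\gamma(X[i]).
\]
\end{lemma}

\begin{proof}
Let $\kappa$ be the probability density proportional to $(\sin(x/4)/x)^4$. The function $\sqrt\kappa$ has $L^2$ norm $1$ and Fourier transform supported in $[-1/2,1/2]$. By Plancherel, its $r$th derivative has $L^2$ norm at most $2^{-r}$. The product rule and Cauchy--Schwarz then give $\int\abs{\kappa^{(r)}}\le1$ for all $r$, as in~\cite{DKN10}.

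Let $\bR=(\br_1,\dots,\br_d)$ have independent coordinates with density $\kappa$. Put $a=\E[1+\br_1^2]$, a finite absolute constant, and define
\[
\psi(X)=\E\Bigl[F(X+\bR)+2a^2\sum_i\gamma(X[i]+\br_i)\Bigr].
\]
This is the convolution of $\kappa^{\otimes d}$ with a function bounded by $1+2a^2d$, so it is $O(d)$-smooth. By Markov's inequality,
\[
\abs{\E[F(X+\bR)]-F(X)}\le\sum_i\Pr\bigl[\abs{\br_i}\ge\abs{X[i]}\bigr]\le a\sum_i\gamma(X[i]).
\]
Since $1+(x+r)^2\le2(1+x^2)(1+r^2)$, the numbers $\gamma(x+r)$ and $\gamma(x)$ are within a factor $2(1+r^2)$ of each other. Hence $\gamma(x)/(2a)\le\E[\gamma(x+\br_i)]\le2a\gamma(x)$, where the lower bound uses Jensen's inequality. Both claimed inequalities follow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
Let $f(X)=F(W\cdot X-\Theta)$. We may assume that no $\Theta[i]$ is an atom of $(W\cdot\bX)[i]$. Indeed, lowering all thresholds by $\eta>0$ achieves this for all but countably many $\eta$. The resulting functions converge pointwise to $f$ as $\eta\to0$, so their expectations converge under both $\bX$ and $\bY$.

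Rescale each of the $d$ forms and its threshold by Corollary~\ref{cor:scale}, with $L=d^2/\eps^2$. This leaves $f$ unchanged. Afterwards
\[
\sum_jv(\bx_jW_j)\le\sum_i\sum_jv(\bx_jW_j[i])\le d^3/\eps^2,
\qquad
\sum_i\E\bigl[\gamma((W\cdot\bX-\Theta)[i])\bigr]=O(\eps).
\]
Take $\psi$ from Lemma~\ref{lem:mollify}. Then $\psi(W\cdot X-\Theta)$ is $O(d)$ times a smooth test of weight $d^3/\eps^2$, so
\[
\E[f(\bY)]\le\E[\psi(W\cdot\bY-\Theta)]\le\E[\psi(W\cdot\bX-\Theta)]+O(\eps)\le\E[f(\bX)]+O(\eps).
\]
The same bound for $1-f$ gives the other direction.
\end{proof}

\section{The Meka--Zuckerman Generator}\label{sec:gen}

Following~\cite{GOWZ10}, we first replace each coordinate by a uniformly chosen quantile. For $0<u<1$ let $q_j(u)=\inf\{x:\Pr[\bx_j\le x]\ge u\}$. Let $\Omega_j$ be the multiset of the $m$ numbers $q_j((k-1/2)/m)$, $k\in[m]$.

\begin{lemma}\label{lem:discrete}
The uniform distribution on $\Omega=\Omega_1\times\dots\times\Omega_n$ $(nd/m)$-fools every function of $d$ halfspaces under $\bX$.
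\end{lemma}

\begin{proof}
Write $\bx_j=q_j(\bu_j)$, with the $\bu_j$ independent and uniform on $(0,1)$. Cut $(0,1)$ into $m$ equal intervals and, one $j$ at a time, move $\bu_j$ to the midpoint of its interval. When the other coordinates are fixed, each halfspace is a monotone function of $u_j$, so it is constant on all but at most one interval. Thus each move changes the function with probability at most $d/m$.
\end{proof}

Let $m\ge nd/\eps$ and $t\ge2^{20}d^{27}/\eps^{14}$ be powers of $2$. The generator has two standard components:
\begin{itemize}
\item a hash function $\bh:[n]\to[t]$, drawn using $O(\log(nt))$ bits, such that $\Pr[\bh(j)=\bh(j')]\le1/t$ for $j\ne j'$;
\item a map $G_0:\zo^D\to\Omega$, with $D=\Theta(\log(nm))$, whose output is a $4$-wise independent version of the uniform distribution on $\Omega$.
\end{itemize}
Given $h$ and $z_1,\dots,z_t\in\zo^D$, it outputs
\[
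G(h,z_1,\dots,z_t)=(y_1,\dots,y_n),\qquad y_j=G_0(z_{h(j)})[j].
\]
This is the construction of~\cite{GOWZ10}. They take $G_0$ to be $5$-wise independent, which is a special case. The seeds $z_\ell$ are independent in the next section and pseudorandom in Section~\ref{sec:monotone}.

\section{Analyzing the Meka--Zuckerman Generator}\label{sec:analysis}

In this section $\bX$ is uniform on $\Omega$.

\begin{theorem}\label{thm:hash}
If $\bz_1,\dots,\bz_t$ are uniform and independent, then $\bY=G(\bh,\bz_1,\dots,\bz_t)$ $O(\eps)$-fools every function of $d$ halfspaces under $\bX$.
\end{theorem}

We begin with one bucket. Fix $W_1,\dots,W_n\in\R^d$ and write $v_j=v(\bx_jW_j)$.

\begin{lemma}\label{lem:bucket}
Let $H\subseteq[n]$, and let $(\by_j)_{j\in H}$ be a $4$-wise independent version of $(\bx_j)_{j\in H}$. Put $V_1=\sum_jv_j$ and $V_2=\sum_{j\ne j'}v_jv_{j'}$, with all indices in $H$. For every $1$-smooth $\psi$ and every $0<\delta\le1$,
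\[
\Bigl|\E\Bigl[\psi\Bigl(\sum_{j\in H}\bx_jW_j\Bigr)\Bigr]-\E\Bigl[\psi\Bigl(\sum_{j\in H}\by_jW_j\Bigr)\Bigr]\Bigr|\le14d^2\bigl(\delta^2V_1+\delta^{-6}V_2\bigr).
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:split}, write $x_jW_j=M_j+U_j+B_j$, where $U_j$, $B_j$ and the bit $b_j$ are functions of $x_j$. Translating $\psi$ lets us drop $\sum_jM_j$. Put $Z=\sum_jU_j$, $B=\sum_jB_j$ and $N=\sum_jb_j$. Let $P$ be the cubic Taylor polynomial of $\psi$ at $0$, and set
\[
p=P(Z)+\sum_j(\psi(B_j)-\psi(0)).
\]
This is a sum of bounded functions of at most three variables, so it has the same expectation under both distributions. It remains to bound
\[
\psi(Z+B)-p=\bigl[\psi(Z)-P(Z)\bigr]+\Bigl[\psi(Z+B)-\psi(Z)-\sum_j(\psi(B_j)-\psi(0))\Bigr].
\]
By~\eqref{eqn:deriv}, the first bracket is at most $d^2\len Z^4$ in absolute value. The second vanishes if $N=0$. If $N=1$, it equals $(\psi(Z+B)-\psi(B))-(\psi(Z)-\psi(0))$, which is bounded by $2\sqrt d\,\len Z\le\sqrt d\,(\delta^4+\delta^{-4}\len Z^2)$. If $N\ge2$, it is bounded by $2+2N\le3N(N-1)$. So in every case
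\begin{equation}\label{eqn:pointwise}
\abs{\psi(Z+B)-p}\le d^2\bigl(\len Z^4+\delta^4N+\delta^{-4}N\len Z^2+3N(N-1)\bigr).
\end{equation}
Expand the right side, and use $4$-wise independence, $\E[\bU_j]=0$ and $\bb_j\bU_j=0$. Under either distribution, Lemma~\ref{lem:split} gives
\begin{align*}
\E[\len\bZ^4]&\le\sum_j\E[\len{\bU_j}^4]+3\sum_{j\ne j'}\E[\len{\bU_j}^2]\E[\len{\bU_{j'}}^2]\le4\delta^2V_1+3V_2,\\
\E[\bN\len\bZ^2]&=\sum_{j\ne j'}\E[\bb_j]\E[\len{\bU_{j'}}^2]\le\delta^{-2}V_2,
\end{align*}
as well as $\E[\bN]\le\delta^{-2}V_1$ and $\E[\bN(\bN-1)]\le\delta^{-4}V_2$. Hence the right side of~\eqref{eqn:pointwise} has expectation at most $d^2(5\delta^2V_1+7\delta^{-6}V_2)$ under each distribution. Adding the two errors proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hash}]
Let $\psi(W\cdot X)$ be a smooth test of weight $V=d^3/\eps^2$. Fix $h$, and replace the coordinates of $\bX$ by those of $\bY$ one bucket $h^{-1}(\ell)$ at a time. At each step the other buckets are independent of the one being replaced. Conditioning on them only translates $\psi$, so Lemma~\ref{lem:bucket} bounds the change. Now sum over the buckets and average over $\bh$. Two indices share a bucket with probability at most $1/t$, so
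\[
\abs{\E[\psi(W\cdot\bX)]-\E[\psi(W\cdot\bY)]}\le14d^2\bigl(\delta^2V+\delta^{-6}V^2/t\bigr).
\]
With $\delta=(V/t)^{1/8}$, this is $28d^2V^{5/4}t^{-1/4}\le\eps/d$. Apply Theorem~\ref{thm:reduction}.
\end{proof}

\section{The Monotone Trick}\label{sec:monotone}

A \emph{program of width $K$} (a read-once branching program) reads $z_1,\dots,z_t\in\zo^D$ in order. It has at most $K$ states at each step, and its next state depends only on the step, the current state and the block just read. Its output bit is determined by its final state.

\begin{fact}\label{fact:robp}
There are explicit generators that $\eps$-fool all programs of width $K$ under the uniform distribution on $(\zo^D)^t$, with the following seed lengths:
\begin{enumerate}
\item $O(D+\log t\cdot\log(Kt/\eps))$ \cite{INW94};
\item $O(D+\log K)$, provided $t/\eps\le(D+\log K)^c$ for a constant $c$ \cite{NZ96}.
\end{enumerate}
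\end{fact}

(The generator of~\cite{NZ96} is stated for programs that read one bit at a time. Storing the current block puts ours in that form, with space $D+\log K$.)

A \emph{threshold test} is a function $T(z)=\Ind{\sum_\ell\phi_\ell(z_\ell)\ge\theta}$, where the $\phi_\ell:\zo^D\to\R$ are arbitrary. The next lemma and its proof are from~\cite{MZ13}, specialized to these tests.

\begin{lemma}\label{lem:round}
For every threshold test $T$ and integer $w\ge1$, there are programs $T^-\le T\le T^+$ of width $w+1$ such that $\E[T^+-T^-]\le2t/w$ on uniform inputs.
\end{lemma}

\begin{proof}
Let $p_\ell(x)=\Pr[x+\sum_{r>\ell}\phi_r(\bz_r)\ge\theta]$. The program $T^+$ keeps a running total, initially $0$. At step $\ell$ it adds $\phi_\ell(z_\ell)$. Group the finitely many possible results $x$ according to $\lfloor wp_\ell(x)\rfloor\in\{0,\dots,w\}$. The program then rounds its total up to the largest member of its group. It accepts if the final total is at least $\theta$. Clearly $T^+\ge T$.

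Follow the expectation of $p_\ell$ at the current total. It starts at $\E[T]$ and ends at $\E[T^+]$. An addition leaves it unchanged, since $\E[p_\ell(x+\phi_\ell(\bz_\ell))]=p_{\ell-1}(x)$. A rounding changes it by at most $1/w$. So $\E[T^+-T]\le t/w$. Rounding down gives $T^-$ in the same way.
\end{proof}

\begin{corollary}\label{cor:round}
Let $w=\lceil dt/\eps\rceil$. A generator that $\eps$-fools programs of width $K=(w+1)^{2d}$ also $3\eps$-fools $f=g(T_1,\dots,T_d)$, for all threshold tests $T_i$ and all $g:\zo^d\to\zo$.
\end{corollary}

\begin{proof}
Let $f^+(z)$ be the maximum of $g(a_1,\dots,a_d)$ over bits satisfying $T_i^-(z)\le a_i\le T_i^+(z)$. Running the $2d$ programs together computes $f^+$ in width $K$. We have $f^+\ge f$, with equality unless $T_i^-\ne T_i^+$ for some $i$. So the expectation of $f$ under the generator is at most $\E[f^+]+\eps\le\E[f]+2dt/w+\eps\le\E[f]+3\eps$. The same holds for $1-f$.
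\end{proof}

\subsection{Combining the steps}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $m$ and $t$ as small as Section~\ref{sec:gen} allows, and take $K$ from Corollary~\ref{cor:round}. Draw $(\bz_1,\dots,\bz_t)$ from a generator in Fact~\ref{fact:robp}, independently of $\bh$, and output $G(\bh,\bz_1,\dots,\bz_t)$. For fixed $h$, a halfspace evaluated at $G(h,z)$ is a threshold test in $z$, with $\phi_\ell$ the contribution of bucket $\ell$. By Corollary~\ref{cor:round}, Theorem~\ref{thm:hash} and Lemma~\ref{lem:discrete}, the total error is $3\eps+O(\eps)+\eps$. Dividing $\eps$ by a constant at the start makes it $\eps$.

The hash function costs $O(\log(nd/\eps))$ bits, and
\[
D=\Theta(\log(nd/\eps)),\qquad\log t=\Theta(\log(d/\eps)),\qquad\log K=\Theta(d\log(d/\eps)).
\]
Part~1 of Fact~\ref{fact:robp} thus gives seed length $O(d\log^2(d/\eps)+\log n)$. If $1/\eps\le(d+\log n)^c$, then $t/\eps$ is bounded by a fixed power of $D+\log K$. In that case part~2 gives $O(d\log(d/\eps)+\log n)$.
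\end{proof}

\section{Bounded Independence}\label{sec:kwise}

Here $\bX$ is again an arbitrary product distribution.

\begin{lemma}\label{lem:kwise}
For even $k$, every $k$-wise independent version of $\bX$ fools every smooth test of weight $V$ with error at most $2^{d+2-k}e^{O(dV)}$.
\end{lemma}

\begin{proof}
Let the test be $\psi(W\cdot X)$. Split each $x_jW_j$ by Lemma~\ref{lem:split} with $\delta=d^{-1/2}$. Drop $\sum_jM_j$ and define $v_j,Z,B,N$ as in Section~\ref{sec:analysis}, with $H=[n]$. For a fixed input $X$ and $0\le\tau\le1$, let $\bJ_\tau$ contain each $j\in[n]$ independently with probability $\tau$, and put
\[
\varphi(\tau)=\E_{\bJ_\tau}\Bigl[\psi\Bigl(\tau Z+\sum_{j\in\bJ_\tau}B_j\Bigr)\Bigr].
\]
Then $\varphi(1)=\psi(Z+B)$ is the value of the test.

Let $\Delta_j\psi=\psi(\cdot+B_j)-\psi$ and $\Delta_A=\prod_{j\in A}\Delta_j$. The expectation above is affine in the inclusion probability of each $j$, and differentiating in that probability applies $\Delta_j$. By the chain rule,
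\begin{equation}\label{eqn:chain}
\varphi^{(r)}(\tau)=\sum_{a=0}^r\binom ra\,a!\sum_{\abs A=a}\E_{\bJ_\tau}\Bigl[(\Delta_A\partial_Z^{r-a}\psi)\Bigl(\tau Z+\sum_{j\in\bJ_\tau\setminus A}B_j\Bigr)\Bigr].
\end{equation}
At $\tau=0$ the point of evaluation is $0$. Expanding $\partial_Z=\sum_j\partial_{U_j}$ shows that $\varphi^{(r)}(0)$ is a sum of bounded functions of at most $r$ of the $x_j$. Hence $p=\sum_{r<k}\varphi^{(r)}(0)/r!$ has the same expectation under both distributions.

The operator $\Delta_A$ is zero unless $b_j=1$ for all $j\in A$. So at most $N^a/a!$ sets of size $a$ contribute to~\eqref{eqn:chain}, each at most $2^a\len Z_1^{r-a}$ in absolute value. Thus $\abs{\varphi^{(k)}}\le(\len Z_1+2N)^k$ on $[0,1]$. By Taylor's theorem, and since $k$ is even,
\begin{equation}\label{eqn:remainder}
\abs{\psi(Z+B)-p}\le\frac{(\len Z_1+2N)^k}{k!}\le\sum_{\Xi\in\{-1,1\}^d}\frac{(\langle\Xi,Z\rangle+2N)^k}{k!}.
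\end{equation}
The right side is a sum of bounded functions of at most $k$ variables, so we may compute its expectation under full independence. Fix $\Xi$ and let $\bu_j=\langle\Xi,\bU_j\rangle+2\bb_j$. Lemma~\ref{lem:split} gives
\[
\abs{\bu_j}\le2,\qquad0\le\E[\bu_j]\le2dv_j,\qquad\E[\bu_j^2]\le5dv_j.
\]
It follows that $\E[e^{\pm2\bu_j}]\le1+O(dv_j)$. Since $x^k/k!\le2^{-k}(e^{2x}+e^{-2x})$, each of the $2^d$ terms in~\eqref{eqn:remainder} has expectation at most $2^{1-k}e^{O(dV)}$. Adding the errors under the two distributions proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:kwise}]
For $V=d^3/\eps^2$ and a suitable even $k=O(d^4/\eps^2)$, the error in Lemma~\ref{lem:kwise} is at most $\eps/d$. Apply Theorem~\ref{thm:reduction} and divide $\eps$ by a constant. For decision trees, use error $\eps/s$ for each accepting leaf.
\end{proof}

\begin{thebibliography}{GOWZ10}

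\bibitem[Baz09]{Baz09}
L.~Bazzi.
\newblock Polylogarithmic independence can fool DNF formulas.
\newblock {\em SIAM Journal on Computing}, 38:2220--2272, 2009.

\bibitem[DGJ$^+$10]{DGJSV10}
I.~Diakonikolas, P.~Gopalan, R.~Jaiswal, R.~Servedio, and E.~Viola.
\newblock Bounded independence fools halfspaces.
\newblock {\em SIAM Journal on Computing}, 39(8), 2010. arXiv:0902.3757.

\bibitem[DKN10]{DKN10}
I.~Diakonikolas, D.~Kane, and J.~Nelson.
\newblock Bounded independence fools degree-2 threshold functions.
\newblock In {\em FOCS}, 2010. arXiv:0911.3389.

\bibitem[Ess68]{Ess68}
C.-G. Esseen.
\newblock On the concentration function of a sum of independent random variables.
\newblock {\em Z. Wahrscheinlichkeitstheorie verw. Gebiete}, 9:290--308, 1968.

\bibitem[GKM18]{GKM18}
P.~Gopalan, D.~Kane, and R.~Meka.
\newblock Pseudorandomness via the discrete Fourier transform.
\newblock {\em SIAM Journal on Computing}, 47(6), 2018. arXiv:1506.04350.

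\bibitem[GOWZ10]{GOWZ10}
P.~Gopalan, R.~O'Donnell, Y.~Wu, and D.~Zuckerman.
\newblock Fooling functions of halfspaces under product distributions.
\newblock In {\em CCC}, pages 223--234, 2010. arXiv:1001.1593.

\bibitem[HKM12]{HKM12}
P.~Harsha, A.~Klivans, and R.~Meka.
\newblock An invariance principle for polytopes.
\newblock {\em Journal of the ACM}, 59(6), 2012.

\bibitem[INW94]{INW94}
R.~Impagliazzo, N.~Nisan, and A.~Wigderson.
\newblock Pseudorandomness for network algorithms.
\newblock In {\em STOC}, pages 356--364, 1994.

\bibitem[KNW10]{KNW10}
D.~Kane, J.~Nelson, and D.~Woodruff.
\newblock On the exact space complexity of sketching and streaming small norms.
\newblock In {\em SODA}, 2010.

\bibitem[Kol56]{Kol56}
A.~N. Kolmogorov.
\newblock Two uniform limit theorems for sums of independent random variables.
\newblock {\em Theory of Probability and its Applications}, 1(4):384--394, 1956.

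\bibitem[KSV26]{KSV26}
A.~Klivans, K.~Stavropoulos, and A.~Vasilyan.
\newblock Sandwiching polynomials for geometric concepts with low intrinsic dimension, 2026.
\newblock arXiv:2602.24178.

\bibitem[MZ13]{MZ13}
R.~Meka and D.~Zuckerman.
\newblock Pseudorandom generators for polynomial threshold functions.
\newblock {\em SIAM Journal on Computing}, 42(3), 2013. arXiv:0910.4122.

\bibitem[Nis92]{Nis92}
N.~Nisan.
\newblock Pseudorandom generators for space-bounded computation.
\newblock {\em Combinatorica}, 12(4):449--461, 1992.

\bibitem[NZ96]{NZ96}
N.~Nisan and D.~Zuckerman.
\newblock Randomness is linear in space.
\newblock {\em Journal of Computer and System Sciences}, 52(1):43--52, 1996.

\bibitem[OST22]{OST22}
R.~O'Donnell, R.~Servedio, and L.-Y. Tan.
\newblock Fooling polytopes.
\newblock {\em Journal of the ACM}, 69(2), 2022. arXiv:1808.04035.

\bibitem[QYZZ26]{QYZZ26}
M.~Qin, P.~Yao, M.~Zhao, and H.~Zhou.
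\newblock Fooling thresholds of halfspaces, 2026.
\newblock arXiv:2609.21329.

\bibitem[Rog61]{Rog61}
B.~A. Rogozin.
\newblock An estimate for concentration functions.
\newblock {\em Theory of Probability and its Applications}, 6(1):94--97, 1961.

\bibitem[Ser07]{Ser07}
R.~Servedio.
\newblock Every linear threshold function has a low-weight approximator.
\newblock {\em Computational Complexity}, 16(2):180--209, 2007.

\end{thebibliography}

\end{document}
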